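\documentclass{amsart}

\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumitem}
\usepackage{hyperref}
\hypersetup{colorlinks=true,linkcolor=blue,citecolor=blue}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{question}[thm]{Question}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\Q}{\mathbb Q}
\newcommand{\C}{\mathbb C}
\renewcommand{\P}{\mathbb P}
\renewcommand{\phi}{\varphi}
\newcommand{\cl}{\overline}
\newcommand{\on}[1]{\operatorname{#1}}
\newcommand{\ang}[1]{\left\langle{#1}\right\rangle}

\title[Quadratic points over $C_2$ fields]{Quadratic points on quartic del Pezzo surfaces over $C_2$ fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Over the function field of every complex algebraic surface, we construct a quartic del Pezzo surface which has index $2$ but no point over any quadratic extension. In particular, the question of Creutz and Viray on quadratic points has a negative answer for $C_2$ fields.
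\end{abstract}

\maketitle

\section{Introduction}

Let $F$ be a field of characteristic different from $2$, let $n\geq 4$, and let $X\subset\P^n_F$ be a smooth complete intersection of two quadrics. When $n=4$, one calls $X$ a quartic del Pezzo surface. The \emph{index} of $X$ is the greatest common divisor of the degrees of its closed points. It divides $4$, as one sees by cutting $X$ with a plane. By a \emph{quadratic point} of $X$ we mean a closed point of degree at most $2$.

A theorem of M.~Amer and A.~Brumer \cite{brumer}, combined with T.~A.~Springer's theorem on extensions of odd degree, shows that $X$ has index $1$ if and only if it has a rational point; see \cite[\S 2]{ct}. Quadratic points are less well understood. They are known to exist in the following situations:
\begin{itemize}
\item[--] $F$ is a local field, by B.~Creutz and B.~Viray \cite[Theorem 1.2]{cv1} (J.-L.~Colliot-Th\'el\`ene \cite{ct} gave a second proof for $p$-adic fields);
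\item[--] $F$ is a number field and $n\geq 5$, by Colliot-Th\'el\`ene \cite{ct}.
\end{itemize}
For a quartic del Pezzo surface over a number field, Creutz and Viray proved that the index divides $2$; see \cite[Theorem 1.1]{cv1}. They later found such surfaces over $\Q$ with no quadratic point \cite{cv2}.

Recall that $F$ is a $C_r$ field if every form of degree $d$ in more than $d^r$ variables over $F$ has a non-trivial zero. By the theorem of Tsen and Lang \cite{lang}, a field of transcendence degree $r$ over an algebraically closed field is $C_r$. Over a $C_1$ field, $X$ has a rational point. Over a $C_2$ field, $X$ has a quadratic point as soon as $n\geq 6$, because every quadric in $\P^n_F$ then contains a line. Over a $C_3$ field, a quartic del Pezzo surface can have index $4$; see \cite[\S 7]{cv1}. Creutz and Viray pointed out that the case in between is open.

\begin{question}\label{question} {\rm (}\cite[\S 1]{cv1}{\rm )}
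Does every quartic del Pezzo surface over a $C_2$ field have a quadratic point?
\end{question}

The examples of \cite{cv2} do not decide this, since $\Q$ is not a $C_2$ field. We prove that the answer is no, and that counterexamples exist over the function field of every complex surface.

\begin{thm}\label{mainthm}
Let $k$ be an algebraically closed field of characteristic different from $2$, and let $F/k$ be a finitely generated field extension of transcendence degree $2$. There is a quartic del Pezzo surface over $F$ which has index $2$ and has no quadratic point.
\end{thm}

For $F=k(x,y)$, the surface that we obtain is
\begin{equation}\label{explicit}
\begin{aligned}
yX_0^2-x^2(1-y)X_2^2-x(x+1)(1-y)X_3^2-x(x+1)X_4^2&=0,\\
yX_1^2+x(1-y)X_2^2+(1-y)X_3^2+xX_4^2&=0.
\end{aligned}
\end{equation}
We do not know whether a quartic del Pezzo surface over a $C_2$ field can have index $4$, and we do not treat the case $n=5$.

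Here is an outline of the proof. In Section~\ref{sec2} we follow \cite{cv1} and replace quadratic points by lines on the quadrics of the pencil defining $X$. In Section~\ref{sec3} we write $F$ as the function field of a curve over $k(x)$, choose a function $y$ with a single pole on this curve, and define a pencil of quadratic forms $\phi_t$. In Section~\ref{sec4} we show that if the quadric $\phi_t=0$ is smooth and contains a line, then the symbol $(y,t)$ has a non-trivial residue at the pole of $y$ and nowhere else. Section~\ref{sec5} provides a zero-cycle of degree $2$, and in Section~\ref{sec6} we conclude by Weil reciprocity.

The use of symbols in the parameter of the pencil is due to Creutz and Viray \cite{cv1,cv2}, who studied the resulting Brauer--Manin obstruction over global fields. Reciprocity obstructions over two-dimensional function fields were developed by Colliot-Th\'el\`ene, R.~Parimala and V.~Suresh \cite{cps}. Our local obstruction depends on the residue field being $k(x)$ rather than a finite field; see Remark~\ref{finite}.

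\section{Creutz and Viray's reformulation of Question 1.1}\label{sec2}

From now on, all fields have characteristic different from $2$ and contain a square root of $-1$. Signs may therefore be ignored in square classes, and $\ang{a,a}$ is a hyperbolic plane for every $a\neq 0$. We call a non-degenerate quadratic form of dimension $5$ \emph{split} if it contains an orthogonal sum of two hyperbolic planes.

The next lemma is the starting point of \cite{cv1}; see also \cite[\S 2]{ct}. We include its short proof.

\begin{lemma}\label{pencil}
Let $X\subset \P^4_F$ be a quartic del Pezzo surface with equations $q_0=q_1=0$. Then $X$ has a quadratic point if and only if there is a non-zero $F$-linear combination $q$ of $q_0$ and $q_1$ such that either
\begin{enumerate}[label=(\alph*)]
\item $q$ is non-degenerate and split, or
\item $q$ has rank $4$ and its non-degenerate part is isotropic.
\end{enumerate}
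\end{lemma}

\begin{proof}
As $X$ is smooth, every non-zero form $q$ in the pencil has rank $4$ or $5$. Thus (a) or (b) holds if and only if $q$ vanishes on a line $\Lambda\subset\P^4_F$. If it does, a second generator of the pencil has a zero of degree at most $2$ on $\Lambda$, and this zero lies on $X$.

Conversely, suppose that $X$ has a quadratic point. Then $X$ contains a closed subscheme $Z$ of degree $2$ over $F$: take the point itself if it has degree $2$, and a tangent vector at the point otherwise. Let $\Lambda$ be the line spanned by $Z$. The quadratic forms on $\Lambda$ vanishing on $Z$ form a space of dimension $1$, so some non-zero combination of $q_0$ and $q_1$ vanishes on $\Lambda$.
\end{proof}

Let $v$ be a discrete valuation on a field $F$, with value group $\mathbb Z$ and residue field $\kappa(v)$ of characteristic different from $2$. We denote the completion by $F_v$, and the residue of an integral element $u$ by $\cl u$. By Hensel's lemma, a unit $u$ is a square in $F_v$ if and only if $\cl u$ is a square in $\kappa(v)$.

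Let $\phi=\ang{e_0,\dots,e_4}$ be a non-degenerate diagonal form over $F$. The parity of $v(e_i)$ divides $\{0,\dots,4\}$ into two subsets, one of which may be empty. Exactly one of the two has even cardinality, and we call it $J_v(\phi)$.

\begin{lemma}\label{springer}
\begin{enumerate}[label=(\alph*)]
\item If $\phi$ is split, then $\prod_{i\in J_v(\phi)}e_i$ is a square in $F_v$.
\item Let $u_1,u_2$ be units such that $\cl u_1\cl u_2$ is not a square. Then $\ang{u_1,u_2}$ is anisotropic, and its non-zero values have even valuation.
\item Let $u_1,\dots,u_4$ be units such that neither $\cl u_1\cl u_2$ nor $\cl u_3\cl u_4$ is a square, and let $f\in F^\times$ have odd valuation. Then $\ang{u_1,u_2}\perp f\ang{u_3,u_4}$ is anisotropic.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Choose a uniformizer $\pi$. After changing the $e_i$ by squares, we have $\phi\simeq\phi'\perp\pi\phi''$, where the entries of $\phi'$ and $\phi''$ are units. By Springer's theorem on complete fields \cite[Chapter VI, \S 1]{lam}, the Witt classes of the reductions of $\phi'$ and $\phi''$ depend only on the Witt class of $\phi$. Since $\phi$ is Witt equivalent to a form of dimension $1$, the reduction of even dimension is hyperbolic. Its determinant is therefore a square. The product in (a) is a unit lifting this determinant, times an even power of $\pi$.

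(b) The reduction of $\ang{u_1,u_2}$ is anisotropic, so the value of $\ang{u_1,u_2}$ on a primitive vector is a unit.

(c) By (b), the two summands are anisotropic, and their non-zero values have valuations of opposite parities.
\end{proof}

For $f,g\in F^\times$, the residue of the symbol $(f,g)$ at $v$ is
\[\partial_v(f,g):=\cl{f^{v(g)}g^{-v(f)}}\in\kappa(v)^\times/\kappa(v)^{\times2}.\]
The unit $f^{v(g)}g^{-v(f)}$ is equal to $1$, $f$, $g$ or $fg$ modulo squares, according to the parities of $v(f)$ and $v(g)$. This gives the following two rules.
\begin{enumerate}[label=(R\arabic*)]
\item\label{r1} If $v(f)$ is even, then $\partial_v(f,g)=1$ if and only if $v(g)$ is even or $f$ is a square in $F_v$.
\item\label{r2} If $v(f)$ is odd, then $\partial_v(f,g)=1$ if and only if $g$ or $fg$ is a square in $F_v$.
\end{enumerate}

Let now $F/K$ be a function field in one variable. A \emph{place} of $F/K$ is a discrete valuation $v$ of $F$ which is trivial on $K$, and its degree is $[\kappa(v):K]$. We will use Weil's reciprocity law, which holds over an arbitrary field of constants; see for example \cite[Proposition 2.2]{rost}.

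\begin{thm}\label{weil}
For all $f,g\in F^\times$, we have
\[\prod_v N_{\kappa(v)/K}(\partial_v(f,g))=1\quad\text{in } K^\times/K^{\times2},\]
where $v$ runs over the places of $F/K$.
\end{thm}

\section{The example}\label{sec3}

Let $k$ and $F$ be as in Theorem~\ref{mainthm}.

\begin{lemma}\label{fibration}
There exist $x,y\in F$, with $x$ transcendental over $k$, and a place $v_\infty$ of $F/k(x)$ of degree $1$, such that $v_\infty$ is the only pole of $y$ and $v_\infty(y)$ is odd.
\end{lemma}

\begin{proof}
Let $z_1,z_2$ be local parameters at a smooth closed point of a surface with function field $F$, and set $x:=z_1/z_2$. Let $v_\infty$ be the valuation given by the exceptional curve of the blow-up of this point. The function $x$ restricts to a coordinate on the exceptional curve. Hence $v_\infty$ is trivial on $k(x)$ and has residue field $k(x)$. By the Riemann--Roch theorem, for every sufficiently large integer $m$ there is a function $y$ whose divisor of poles is $mv_\infty$. We take $m$ odd.
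\end{proof}

We fix $x$, $y$ and $v_\infty$ as in Lemma~\ref{fibration}, and we write $K:=k(x)$. Consider the elements
\[a_1:=x,\qquad a_2:=x(x+1),\qquad a_3:=x+1\]
of $K$. Given $c_1,c_2\in K^\times$, we set $c_3:=c_1c_2$, so that
\begin{equation}\label{products}
a_1a_2a_3\in K^{\times2},\qquad c_1c_2c_3\in K^{\times2}.
\end{equation}
We also set $d_i:=c_i\prod_{j\neq i}(a_i-a_j)$. Explicitly,
\[d_1=c_1x^2,\qquad d_2=c_2x^2(x^2-1),\qquad d_3=c_3(1-x^2).\]

\begin{lemma}\label{constants}
One can choose $c_1,c_2\in K^\times$ so that:
\begin{enumerate}[label=(\alph*)]
\item $c_3$ has a simple zero at $x=0$;
\item for every place $v$ of $F/K$ with $v(y)>0$, none of $d_1,d_2,d_3$ is a square in $\kappa(v)$.
\end{enumerate}
If $F=k(x,y)$, one can take $c_1=x$ and $c_2=1$.
\end{lemma}

\begin{proof}
The function $y$ has finitely many zeros, and a finite extension of $K$ contains only finitely many quadratic extensions of $K$. Hence the set $\Sigma$ of classes in $K^\times/K^{\times 2}$ which become trivial in $\kappa(v)$ for some zero $v$ of $y$ is finite. Choose distinct $\lambda,\mu\in k\setminus\{0,1,-1\}$ such that every class in $\Sigma$ has even order at $x=\lambda$ and at $x=\mu$. Set
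\[c_1:=x(x-\lambda),\qquad c_2:=x-\mu.\]
Then (a) holds. Moreover $d_1$ and $d_3$ have odd order at $x=\lambda$, and $d_2$ has odd order at $x=\mu$. This proves (b).

If $F=k(x,y)$, the only zero of $y$ has residue field $K$. For $c_1=x$ and $c_2=1$, the $d_i$ are $x^3$, $x^2(x^2-1)$ and $x(1-x^2)$, none of which is a square in $K$.
\end{proof}

We fix $c_1$ and $c_2$ as in Lemma~\ref{constants}.

\begin{lemma}\label{genus-one}
Let $L/K$ be a finite extension of odd degree.
\begin{enumerate}[label=(\alph*)]
\item None of $a_1$, $a_2$, $a_3$, $c_3$, $c_3a_3$ is a square in $L$.
\item For every $z\in L$, the element $c_3(z^2-a_1)(z^2-a_2)$ is non-zero and is not a square in $L$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) The element $a_3$ has a simple zero at $x=-1$, and the other four have a simple zero at $x=0$. They are not squares in $K$, hence not in $L$.

(b) As $[L:K]$ is odd, $L/k$ has a place $w$ above $x=0$ whose ramification index $e$ is odd. We have $w(a_1)=w(a_2)=w(c_3)=e$, and $w(z^2)\neq e$. Therefore
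\[w(z^2-a_1)=w(z^2-a_2)=\min\{2w(z),e\},\]
and $c_3(z^2-a_1)(z^2-a_2)$ has odd valuation.
\end{proof}

We define $X\subset\P^4_F$ by the equations $q_0=q_1=0$, where
\begin{align*}
q_0&:=yX_0^2-(1-y)(c_1a_1X_2^2+c_2a_2X_3^2)-c_3a_3X_4^2,\\
q_1&:=yX_1^2+(1-y)(c_1X_2^2+c_2X_3^2)+c_3X_4^2.
\end{align*}
For $c_1=x$ and $c_2=1$ these are the equations (\ref{explicit}). Writing $\ell_i:=c_i(t-a_i)$, we have
\begin{equation}\label{phi}
\phi_t:=q_0+tq_1=\ang{y,\ yt,\ (1-y)\ell_1,\ (1-y)\ell_2,\ \ell_3}.
\end{equation}
We also write $\phi_\infty:=q_1$. The form $\phi_t$ is degenerate exactly for $t\in\{0,\infty,a_1,a_2,a_3\}$. These five values are distinct, so $X$ is a smooth complete intersection \cite[Proposition 2.1]{reid}, that is, a quartic del Pezzo surface.

\begin{lemma}\label{singular}
For $t\in\{0,\infty,a_1,a_2,a_3\}$, the non-degenerate part of $\phi_t$ is anisotropic over $F$.
\end{lemma}

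\begin{proof}
The divisors of zeros of $y$ and of $1-y$ have degree $-v_\infty(y)$, which is odd. Hence $F/K$ has places $v_0$ and $v_1$ of odd degree such that $v_0(y)$ and $v_1(1-y)$ are positive and odd. In each case we apply Lemma~\ref{springer}(c) at one of these places.

For $t=a_i$, the non-degenerate part is $y\ang{1,a_i}\perp\ang{u,u'}$, where $u$ and $u'$ are units at $v_0$. Since $1-y$ has residue $1$ at $v_0$, it follows from (\ref{products}) that the residue of $uu'$ is $d_i$ modulo squares. Neither $a_i$ nor $d_i$ is a square in $\kappa(v_0)$, by Lemmas~\ref{genus-one}(a) and \ref{constants}(b).

For $t=\infty$ and $t=0$, the non-degenerate parts are isometric to
\[\ang{y,c_3}\perp(1-y)\ang{c_1,c_2}\qquad\text{and}\qquad\ang{y,c_3a_3}\perp(1-y)\ang{c_1a_1,c_2a_2},\]
respectively. The residue of $y$ at $v_1$ is $1$. Modulo squares, both residual determinants are $c_3$ in the first case, and both are $c_3a_3$ in the second. These are not squares in $\kappa(v_1)$, by Lemma~\ref{genus-one}(a).
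\end{proof}

\section{The residues of $(y,t)$}\label{sec4}

In this section we suppose given $t\in F\setminus\{0,a_1,a_2,a_3\}$ such that $\phi_t$ is split. We denote the five entries in (\ref{phi}) by $e_0,\dots,e_4$, in that order.

For a place $v$ of $F/K$, we write $J:=J_v(\phi_t)$, and $f\sim g$ means that $f/g$ is a square in $F_v$. By Lemma~\ref{springer}(a),
\begin{equation}\label{constraint}
\prod_{i\in J}e_i\sim1.
\end{equation}
Every element of $K^\times$ is a unit at $v$. Therefore
\begin{equation}\label{ell}
\ell_i\sim c_ia_i\ \text{ if } v(t)>0,\qquad\qquad \ell_i\sim c_it\ \text{ if } v(t)<0.
\end{equation}
By (\ref{products}), it follows that
\begin{equation}\label{e234}
e_2e_3e_4\sim 1\ \text{ if } v(t)>0,\qquad\qquad e_2e_3e_4\sim t\ \text{ if } v(t)<0.
\end{equation}
If $v(t)=0$, then $\ell_i$ is a unit unless $\cl t=a_i$, and this can happen for at most one $i$.

\begin{prop}\label{unramified}
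For every place $v\neq v_\infty$ of $F/K$, we have $\partial_v(y,t)=1$.
\end{prop}

\begin{proof}
We have $v(y)\geq0$. Suppose first that $v(y)$ is even. By \ref{r1}, we may assume that $v(t)$ is odd, and we must prove that $y\sim 1$. This is clear if $v(1-y)>0$, so we may also assume that $1-y$ is a unit. If $v(t)>0$, then by (\ref{ell}) the only entry of odd valuation is $e_1$, so $J=\{0,2,3,4\}$. If $v(t)<0$, the only entry of even valuation is $e_0$, so $J=\{1,2,3,4\}$. In both cases (\ref{e234}) gives $\prod_{i\in J}e_i\sim y$. Thus $y\sim1$ by (\ref{constraint}).

Suppose now that $v(y)$ is odd. Then $v(y)>0$ and $1-y\sim1$. By \ref{r2}, we must prove that $t\sim1$ or $yt\sim1$.

Assume that $v(t)$ is odd. If $v(t)>0$, the only entry of odd valuation is $e_0$, so $J=\{1,2,3,4\}$. If $v(t)<0$, the only entry of even valuation is $e_1$, so $J=\{0,2,3,4\}$. In both cases (\ref{constraint}) and (\ref{e234}) give $yt\sim1$.

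Assume that $v(t)$ is even, so that $e_0$ and $e_1$ have odd valuation. If $\ell_1,\ell_2,\ell_3$ all have even valuation, then $J=\{0,1\}$, and (\ref{constraint}) gives $t\sim1$. Otherwise, by (\ref{ell}), we have $v(t)=0$ and $\cl t=a_i$ for some $i$, with $v(\ell_i)$ odd. The other two linear forms $\ell_j$ and $\ell_h$ are units, and $J$ consists of the two corresponding indices. Then (\ref{constraint}) and (\ref{products}) give
\[1\sim\ell_j\ell_h\sim c_jc_h(a_i-a_j)(a_i-a_h)\sim d_i.\]
This contradicts Lemma~\ref{constants}(b), so the last case does not occur.
\end{proof}

\begin{prop}\label{ramified}
We have $\partial_{v_\infty}(y,t)\neq1$ in $K^\times/K^{\times2}$.
\end{prop}

\begin{proof}
Let $v=v_\infty$. Then $\kappa(v)=K$, and $v(y)$ is odd and negative. In particular $1-y\sim y$, and the entries of $\phi_t$ are, modulo squares,
\[y,\quad yt,\quad y\ell_1,\quad y\ell_2,\quad \ell_3.\]
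By \ref{r2}, we must exclude both $t\sim1$ and $yt\sim1$. We use Lemma~\ref{genus-one} with $L=K$.

Suppose that $t=z^2$ for some $z\in F_v$. If $v(z)\geq0$, then all the $\ell_i$ are units, because no $a_i$ is a square in $K$. If $v(z)<0$, then $\ell_i\sim c_i$ for all $i$. In both cases the $\ell_i$ have even valuation. Hence $J=\{0,1,2,3\}$, and (\ref{constraint}) gives $\ell_1\ell_2\sim1$. On the other hand,
\[\ell_1\ell_2\sim\begin{cases}c_3(\cl z^{\,2}-a_1)(\cl z^{\,2}-a_2)&\text{if } v(z)\geq0,\\ c_3&\text{if } v(z)<0.\end{cases}\]
Neither element is a square in $K$, a contradiction.

Suppose that $yt\sim1$, so that $v(t)$ is odd. If $v(t)>0$, then by (\ref{ell}) the entries of even valuation are $e_1$ and $e_4$. Hence $J=\{1,4\}$ and $c_3a_3\sim e_1e_4\sim1$. If $v(t)<0$, the entries of odd valuation are $e_0$ and $e_4$. Hence $J=\{0,4\}$ and $c_3\sim e_0e_4\sim1$. Both conclusions contradict Lemma~\ref{genus-one}(a).
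\end{proof}

\begin{rmk}\label{finite}
The proof of Proposition~\ref{ramified} uses two features of the residue field $K$: it contains three non-squares whose product is a square, and the genus one curve $w^2=c_3(z^2-a_1)(z^2-a_2)$ has no $K$-point. Neither is possible over a finite field.
\end{rmk}

\section{A zero-cycle of degree $2$}\label{sec5}

The equations of $X$ have coefficients in the subfield $K(y)$ of $F$. Let $X'$ be the surface which they define over $K(y)$.

\begin{prop}\label{index}
There is a finite extension $E/K(y)$ of odd degree such that $X'_E$ has a quadratic point. Consequently, the index of $X$ divides $2$.
\end{prop}

\begin{proof}
Let $t$ be an indeterminate, let $E:=K(t)$, and let $g:=\ell_1\ell_2\ell_3\in E$. We will embed $K(y)$ in $E$. Consider the smooth affine quadric $Y$ over $E$ with equation
\[(u_0^2+tu_1^2)+(\ell_1u_2^2+\ell_2u_3^2)=g.\]
Since $E$ is a $C_2$ field, the projective closure of $Y$ has an $E$-point. Thus $Y$ is $E$-rational, and it satisfies weak approximation at any finite set of places of $E/K$.

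Let $i\in\{1,2,3\}$, and choose $j\in\{1,2\}$ with $j\neq i$. The form $\ang{1,a_i,c_j(a_i-a_j)}$ has a non-trivial zero over the $C_1$ field $K$. The first two coordinates of this zero do not both vanish, and so the anisotropic form $\ang{1,a_i}$ takes a non-zero value on them. Since $g$ vanishes at $t=a_i$, Hensel's lemma gives a point of $Y$ over $K((t-a_i))$ at which $u_0^2+tu_1^2$ is a unit. By weak approximation, there is a point $(u_0,\dots,u_3)\in Y(E)$ with this property at all three places $t=a_i$. Set
\[N_1:=u_0^2+tu_1^2,\qquad N_2:=\ell_1u_2^2+\ell_2u_3^2,\qquad \sigma:=N_1/g.\]
Then $1-\sigma=N_2/g$, and $\sigma$ has a simple pole at each of the places $t=a_i$. In particular $\sigma\notin K$, and $N_1N_2\neq0$.

We claim that every other pole $w$ of $\sigma$ of odd degree has even order. Note that $w(\sigma)=w(1-\sigma)$. Suppose that $w(t)\geq0$ and that $w(\sigma)$ is odd. The $\ell_i$ are units at $w$, so $w(N_1)$ and $w(N_2)$ are odd. Lemma~\ref{springer}(b), applied to $N_1$, shows that $\cl t$ is a square in $\kappa(w)$, possibly zero. Applied to $N_2$, it shows that $c_3(\cl t-a_1)(\cl t-a_2)$ is a square in $\kappa(w)$. This contradicts Lemma~\ref{genus-one}(b). If $w(t)=-1$, then $\ell_1/t$ and $\ell_2/t$ are units with residues $c_1$ and $c_2$. As $c_3$ is not a square in $K$, Lemma~\ref{springer}(b) shows that $w(N_2/t)$ is even. Since $w(g)=-3$, the integer $w(\sigma)=w(N_2/g)$ is even. The claim follows.

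The divisor of poles of $\sigma$ therefore has odd degree. Hence $y\mapsto\sigma$ makes $E$ an extension of $K(y)$ of odd degree. Over $E$, the form $\phi_t$ belongs to the pencil of $X'_E$, and
\[g\phi_t\simeq N_1\ang{1,t}\perp N_2\ang{\ell_1,\ell_2}\perp\ang{\ell_1\ell_2}\simeq\ang{1,t}\perp\ang{1,\ell_1\ell_2}\perp\ang{\ell_1\ell_2}.\]
The second isometry holds because $\ang{1,t}$ represents $N_1$ and $\ang{\ell_1,\ell_2}$ represents $N_2$. The last form contains $\ang{1,1}\perp\ang{\ell_1\ell_2,\ell_1\ell_2}$, so it is split. By Lemma~\ref{pencil}, $X'_E$ has a quadratic point.

It follows that $X'$ has a zero-cycle of degree $2[E:K(y)]$. It also has one of degree $4$, hence one of degree $2$. Base change to $F$ gives a zero-cycle of degree $2$ on $X$.
\end{proof}

\section{Proof of Theorem 1.2}\label{sec6}

\begin{proof}[Proof of Theorem~\ref{mainthm}]
Let $X$ be the quartic del Pezzo surface of Section~\ref{sec3}, and suppose that it has a quadratic point. Case (b) of Lemma~\ref{pencil} is ruled out by Lemma~\ref{singular}. Hence $\phi_t$ is split for some $t\in F\setminus\{0,a_1,a_2,a_3\}$. By Proposition~\ref{unramified}, we have $\partial_v(y,t)=1$ for every place $v\neq v_\infty$ of $F/K$. Since $\kappa(v_\infty)=K$, Theorem~\ref{weil} gives $\partial_{v_\infty}(y,t)=1$. This contradicts Proposition~\ref{ramified}. Therefore $X$ has no quadratic point.

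In particular $X(F)=\emptyset$, so the index of $X$ is not $1$, by the theorems of Amer--Brumer and Springer. By Proposition~\ref{index}, the index is $2$.
\end{proof}

\end{document}
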